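# Digirth k+1 forces any number of long internally disjoint paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Hou, Hou, Liu, Wang and Zhou proved that every digraph with minimum out-degree at least 2 and digirth at least $k+1$ has two vertices joined by two internally disjoint directed paths of length at least $k$. We extend this to any number $t$ of paths under the same digirth condition: minimum out-degree $4t^4$ suffices, independently of $k$. We also prove Mader's subdivision conjecture for all theta digraphs. Without a digirth condition, the least minimum out-degree forcing a subdivision of a theta digraph with $t$ paths and $n$ vertices lies between $n-1$ and $n-1+16t^2$.

## 1. Introduction

Digraphs are finite and nonempty and have no loops or parallel arcs. Opposite arcs are allowed. Paths and cycles are directed. We write $\delta^+(D)$ for the minimum out-degree of $D$. The *digirth* of $D$ is the length of a shortest cycle.

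The *theta digraph* $\Theta(\ell_1,\dots,\ell_t)$ consists of $t$ internally disjoint paths of lengths $\ell_1,\dots,\ell_t$ from one vertex to another, where at most one $\ell_i$ equals 1. We write $\Theta_t(k)$ when all the lengths equal $k$. Thus $\Theta_2(k)$ is the two-block cycle $C(k,k)$.

### Previous results

Picasarri-Arrieta and Rambaud [7] proved that $\delta^+\ge2$ and digirth at least $8k-6$ force a subdivision of $C(k,k)$. Chen, Hou, Ma, Yin and Zhou lowered the digirth to $4k+2$ (see [2]). Chen, Hou, Hou, Liu, Wang and Zhou [2] then found the exact threshold $k+1$. Zhang and Cheng [10] determined the threshold when up to $r\ge4$ vertices may have out-degree one. All these results concern two paths.

Let $\operatorname{mader}_{\delta^+}(F)$ be the least $d$ such that every digraph with $\delta^+\ge d$ contains a subdivision of $F$. Mader [5] conjectured that it is finite for every acyclic $F$. After bounds in [1] and [3], Liu and Yoo [4] proved that $\operatorname{mader}_{\delta^+}(\Theta(\ell_1,\ell_2))=\ell_1+\ell_2-1$.

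For $t\ge3$, Mader [6] proved that large minimum out-degree forces $t$ internally disjoint paths between some two vertices, with no control on their lengths. Determining $\operatorname{mader}_{\delta^+}(\Theta(\ell_1,\dots,\ell_t))$ for $t\ge3$ is posed as a problem in [2]. To my knowledge, even its finiteness was open for general lengths.

### New results

**Theorem 1.** *Let $t\ge3$ and $k\ge2$. Every digraph with minimum out-degree at least $4t^4$ and digirth at least $k+1$ contains a subdivision of $\Theta_t(k)$.*

A *$t$-book* is an arc $yx$ together with $t$ internally disjoint paths from $x$ to $y$. The structural theorem of [2] gives a 2-book whenever $\delta^+\ge2$. For more paths we prove a dichotomy.

**Theorem 2.** *Let $t\ge3$ and $m\ge1$ be integers. Every digraph with minimum out-degree at least $4mt^4$ and digirth $g\ge3$ contains a $t$-book or a subdivision of $\Theta_t(mg)$.*

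Each path of a book has length at least $g-1$, so Theorem 2 with $m=1$ implies Theorem 1. The second outcome cannot be omitted, because the structural theorem of [2] has no analogue for three paths.

**Proposition 3.** *For all $d,g\ge2$ there is a digraph with minimum out-degree at least $d$, digirth at least $g$, and no 3-book.*

Without a digirth condition, we solve the problem from [2] up to an additive term that does not depend on the lengths.

**Theorem 4.** *If $t\ge2$ and $\Theta=\Theta(\ell_1,\dots,\ell_t)$ has $n$ vertices, then*
$$n-1\le \operatorname{mader}_{\delta^+}(\Theta)\le n-1+16t^2 .$$

We also obtain a short proof of Mader's theorem [6] with a quadratic bound. The best earlier bound I know of is cubic in $t$.

**Theorem 5.** *Let $t\ge2$. Every digraph with $\delta^+\ge 4t^2-2t+1$ has distinct vertices $x,y$ and $t$ internally disjoint paths from $x$ to $y$.*

The only external result we use is Menger's theorem. Section 2 builds on the minimal-set arguments of [2] and [4]. Lemma 11 uses Thomassen's idea [8] of contracting an arc whose ends have no common in-neighbour. The main new ingredients are a counting lemma for covers by sets with small in-neighbourhood (Lemma 8), and a way to lengthen a path by a fixed fraction of the digirth at a bounded cost in out-degree (Lemma 14).

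## 2. Funnels

For $W\subseteq V(G)$, let $N_G^+(W)$ be the set of vertices outside $W$ with an in-neighbour in $W$. Define $N_G^-(W)$ symmetrically. We write $A+v$ for $A\cup\{v\}$ and $A-v$ for $A\setminus\{v\}$.

For $u\notin B$, a *fan from $u$ to $B$* consists of $|B|$ paths from $u$, one to each vertex of $B$, that pairwise share only $u$. A *linkage from $A$ to $B$* consists of $|A|$ disjoint paths, one starting at each vertex of $A$, each meeting $B$ exactly in its last vertex. One-vertex paths are allowed.

A *funnel* in $D$ is a pair $(U,R)$ of disjoint vertex sets, with $U\neq\emptyset$, such that every $u\in U$ has a fan to $R$ in $D[U\cup R]$. The vertices of $R$ are its *terminals*. The inner vertices of such a fan lie in $U$, so every terminal has an in-neighbour in $U$. We use three further terms.

- The funnel is a *$d$-funnel* if every vertex of $U$ has at least $d$ out-neighbours in $U\cup R$. In that case $|U|\ge d-|R|+1$.
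- It is *tight* if for all distinct $u,v\in U$ there is a fan from $u$ to $R+v$ in $D[U\cup R]$. In that case $D[U]$ is strongly connected.
- A funnel $(U',R')$ *refines* $(U,R)$ *via* $\mathcal L$ if $U'\subseteq U$ and $\mathcal L$ is a linkage from $R'$ to $R$ in $D[(U\cup R)\setminus U']$.

For example, $(V(D),\emptyset)$ is a $\delta^+(D)$-funnel.

**Lemma 6.** *Let $U\ne\emptyset$ and $Z$ be disjoint vertex sets, and put $H=D[U\cup Z]$. Suppose every vertex of $U$ has out-degree at least $d$ in $H$. Choose a nonempty $W\subseteq U$ with $|N_H^+(W)|$ minimum and, subject to this, with $|W|$ minimum. Put $X=N_H^+(W)$.*

*(a) The pair $(W,X)$ is a tight $d$-funnel.*

*(b) There is a linkage from $X$ to $Z$ in $H-W$. If $z\in Z$ is reachable from $W$ in $D[U+z]$, the linkage can be chosen with a path ending at $z$.*

*Proof.* (a) The degree condition is clear. Suppose $u\in W$ has no fan to $X$ in $D[W\cup X]$. By Menger's theorem, some set $S\not\ni u$ with $|S|<|X|$ meets all paths from $u$ to $X$ in this digraph. Let $W'$ be the set of vertices reachable from $u$ in $D[W\cup X]-S$. Then $W'\subseteq W$ and $N_H^+(W')\subseteq S$, contradicting the choice of $W$.

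If $u$ has no fan to $X+v$ for some $v\in W-u$, the same argument gives a nonempty $W'\subseteq W-v$ with $|N_H^+(W')|\le|X|$. This is again a contradiction.

(b) Suppose there is no such linkage. Then some $S\subseteq V(H)\setminus W$ with $|S|<|X|$ meets all paths from $X$ to $Z$ in $H-W$. Hence $S$ meets all paths from $W$ to $Z$ in $H$. The set $W'$ of vertices reachable from $W$ in $H-S$ therefore lies in $U$ and satisfies $N_H^+(W')\subseteq S$, a contradiction.

For the last claim, take a path from $W$ to $z$ in $D[U+z]$. Let $P$ be its part after its last vertex in $W$. Since $P$ starts in $X$, it meets the linkage. Let $w$ be the last vertex of $P$ on the linkage, and reroute the linkage path through $w$ so that it follows $P$ from $w$ to $z$. ∎

**Lemma 7.** *Let $(U,R)$ be a $d$-funnel.*

1. *(Tightening.) It is refined by a tight $d$-funnel with $|R|$ terminals.*
2. *(Adding.) If it is tight, $d>|R|$ and $v\in U$, then $(U-v,R+v)$ is a $d$-funnel.*
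3. *(Dropping.) If $r\in R$, then $(U,R-r)$ is a $(d-1)$-funnel.*

*Proof.* For (1), apply Lemma 6 with $Z=R$. The paths of a fan from a vertex of $W$ to $R$ first leave $W$ at distinct vertices of $X$, so $|X|\ge|R|$. The linkage shows that $|X|\le |R|$. Parts (2) and (3) follow from the definitions; in (2), the condition $d>|R|$ gives $|U|\ge2$. ∎

Call a funnel *closed* if $N_D^+(U)\subseteq R$. Tightening, as performed above, and adding both preserve closedness, and neither enlarges $U\cup R$. So if $\delta^+(D)\ge d$, alternating these operations from $(V(D),\emptyset)$ produces closed tight $d$-funnels with $0,1,\dots,d$ terminals. Their sets $U\cup R$ form a decreasing chain.

## 3. Finding the common end of the paths

**Lemma 8.** *Let $T_1,\dots,T_M$ cover the vertex set of a digraph $G$, with $|N_G^-(T_j)|\le p-1$ for all $j$. Let $K\subseteq V(G)$ contain every $N_G^-(T_j)$, and let $P\subseteq V(G)$ have at most one vertex in each $T_j$. For $v\in P$, let $B(v)$ be the set of $z\in K-v$ for which some path from $v$ to $z$ has no inner vertex in $K$. Then*
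$$\sum_{v\in P}|B(v)|\le p|K|.$$

*Proof.* Fix $z\in K$, and choose $j$ with $z\in T_j$. Suppose $z\in B(v)$ and $v\notin T_j$. On a path witnessing $z\in B(v)$, the last vertex outside $T_j$ belongs to $N_G^-(T_j)\subseteq K$, so it must be $v$. Thus $z\in B(v)$ implies $v\in(P\cap T_j)\cup N_G^-(T_j)$. This set has at most $p$ elements. ∎

We apply the lemma to inclusion-minimal covers. Each member of such a cover has a *private* vertex, one that lies in no other member.

**Lemma 9.** *Let $p\ge2$, let $(U,X)$ be a funnel with $|X|=2p(p-1)$, and let $A\subseteq U$ satisfy $|A|>2p^2$. Then $D[U\cup X]$ contains a vertex $y$ and $p$ paths from $A-y$ to $y$ that pairwise share only $y$.*

*Proof.* Put $G=D[U\cup X]$ and $s=|X|$, and suppose the conclusion fails. By Menger's theorem, for every $y\in V(G)$ there is a set $S_y\not\ni y$ of at most $p-1$ vertices meeting all paths in $G$ from $A-y$ to $y$. Let $T_y$ be the set of vertices that reach $y$ in $G-S_y$. Then
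$$y\in T_y,\qquad N_G^-(T_y)\subseteq S_y,\qquad T_y\cap A\subseteq\{y\}.$$

Take a minimal subfamily covering $V(G)$, say with $M$ members, and choose one private vertex in each member. A vertex $a\in A$ lies only in $T_a$. Hence $T_a$ is in the subfamily, and we choose $a$ as its private vertex. Let $P$ be the set of chosen vertices that lie in $U$. Then $A\subseteq P$ and $M\le|P|+s$.

Let $K$ be the union of $X$ and the in-neighbourhoods of the $M$ members. Then
$$|K|\le s+(p-1)M\le (p-1)|P|+ps.$$
Each $v\in P$ has a fan to $X$. Taking the first vertex of $K$ after $v$ on each path shows that $|B(v)|\ge s$. Lemma 8 now gives
$$s|P|\le p(p-1)|P|+p^2s=\tfrac12s|P|+p^2s .$$
Thus $|A|\le|P|\le2p^2$, a contradiction. ∎

*Proof of Theorem 5.* Take a tight $(4t^2-2t+1)$-funnel $(U,X)$ with $|X|=2t(t-1)$, and let $x\in U$. The set $A$ of out-neighbours of $x$ in $U$ has at least $2t^2+1$ elements. By tightness, $(U-x,X)$ is a funnel. Apply Lemma 9 to it with $p=t$, and prepend $x$ to each of the $t$ paths. ∎

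We next connect a whole funnel to one vertex.

**Lemma 10.** *Let $t\ge2$ and $\delta^+(D)\ge d\ge16t^2$. There are a $(d-16t^2)$-funnel $(U,R)$ with $|R|=t$, a vertex $y\notin U\cup R$, and $t$ paths from $R$ to $y$ that avoid $U$ and pairwise share only $y$.*

*Proof.* Put $p=2t$. Take closed $d$-funnels $(U_0,X_0)$ and $(U_1,X_1)$ with $U_1\cup X_1\subseteq U_0\cup X_0$ and
$$|X_0|=2p(p-1),\qquad |X_1|=|X_0|+2p^2+1=16t^2-4t+1.$$
Apply Lemma 9 to $(U_0,X_0)$ with $A=X_1\setminus X_0$. We obtain a vertex $y$ and paths $Q_1,\dots,Q_{2t}$ from distinct vertices $a_1,\dots,a_{2t}\in X_1-y$ to $y$, pairwise sharing only $y$. Let $I$ be the set of their $2t$ penultimate vertices.

Since $|U_1|\ge d-|X_1|+1\ge4t$, the set $U_2=U_1\setminus(I+y)$ is nonempty. The set $Z=(U_1\cup X_1)\setminus U_2$ contains $N_D^+(U_2)$ and has at most $|X_1|+2t+1\le16t^2$ elements. Lemma 6, applied to $U_2$ and $Z$, gives a closed $d$-funnel $(U,X)$ with $U\subseteq U_2$ and $|X|\le16t^2$.

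Fix $u\in U$. Since $u\in U_1$, it has a fan $F_1,\dots,F_{2t}$ to $a_1,\dots,a_{2t}$. Following $F_i$ and then $Q_i-y$ gives $2t$ walks from $u$ to $I$. The vertex $y$ lies on at most one of these walks, and every vertex other than $u$ lies on at most two. As $1+2(t-1)<2t$, no set of at most $t-1$ vertices other than $u$ meets all paths from $u$ to $I$ in $D-y$. By Menger's theorem, $D-y$ contains $t$ paths from $u$ to $I$ that pairwise share only $u$.

On each of these paths keep only the part after its last vertex in $U$, and append $y$. Since $(U,X)$ is closed, the new paths start at $t$ distinct vertices of $X$. Let $R$ be the set of these vertices, and drop the terminals in $X\setminus R$. ∎

## 4. Lengthening the paths one arc at a time

Fix $t$ and a vertex $y$. A *$d$-system* consists of a $d$-funnel $(U,R)$ with $y\notin U$, together with pairwise disjoint sets $Y_1,\dots,Y_t\subseteq V(D)\setminus(U+y)$. We require that the sets $R_i=R\cap Y_i$ are nonempty and cover $R$. We call $d$ the *degree* of the system.

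The system has *lengths* $\lambda_1,\dots,\lambda_t$ if, for each $i$, every $r\in R_i$ has a path to $y$ in $D[Y_i+y]$ of length at least $\lambda_i$.

Lemma 10 gives a $(d-16t^2)$-system with $|R_i|=1$ and $\lambda_i=1$ for all $i$. We use four facts about systems.

**(S1) Finishing.** *A system yields $t$ internally disjoint paths from one vertex to $y$, of lengths at least $\lambda_1+1,\dots,\lambda_t+1$.*

Take a fan from any vertex of $U$ to $R$. Keep one path to each $R_i$, and continue it through $Y_i$ to $y$.

**(S2) Refining.** *Suppose a $d'$-funnel $(U',R')$ refines $(U,R)$ via $\mathcal L$, and some path of $\mathcal L$ ends in each $R_i$. Then we obtain a $d'$-system on $(U',R')$. In it, $\lambda_i$ is increased by the minimum length of a path of $\mathcal L$ ending in $R_i$, and no $|R_i|$ increases.*

Add each path of $\mathcal L$ to the set $Y_i$ in which it ends. This works because the paths are disjoint, avoid $U'$, and lie in $U$ apart from their last vertices.

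**(S3) Adding a terminal.** *If $d>|R|$, we can increase any chosen $|R_i|$ by one, keeping the degree, the lengths and the other sizes $|R_j|$. The new terminal has a path to $y$ in $D[Y_i+y]$ of length at least $\lambda_i+1$.*

First tighten, using Lemma 7(1) and (S2); this preserves all the sizes $|R_j|$. Then choose $v\in U$ with an out-neighbour in $R_i$. By Lemma 7(2), we can move $v$ from $U$ to $R$, and we add it to $Y_i$.

**(S4) Dropping a terminal.** *If $|R_i|\ge2$, we can drop any terminal of $R_i$, lowering the degree by one.*

This is Lemma 7(3).

*Proof of Theorem 4.* The complete digraph on $n-1$ vertices gives the lower bound.

For the upper bound, first suppose that every $\ell_i\ge2$, and let $\delta^+(D)\ge n-2+16t^2$. Lemma 10 gives an $(n-2)$-system with $|R_i|=\lambda_i=1$ for all $i$.

Adding a terminal to $R_i$ by (S3) and dropping the other one by (S4) increases $\lambda_i$ by one and lowers the degree by one. Do this $\ell_i-2$ times for each $i$. There are $\sum_i(\ell_i-2)=n-2-t$ steps, so before each step the degree exceeds $t=|R|$, as (S3) requires. At the end $\lambda_i=\ell_i-1$, and (S1) gives a subdivision of $\Theta$.

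If some $\ell_i=1$, replace it by 2. The result is a subdivision of $\Theta$ with $n+1$ vertices, so minimum out-degree $n-1+16t^2$ suffices. ∎

## 5. Lengthening a path by a fraction of the digirth

We first find a cycle all of whose vertices lead to a prescribed terminal, along routes that avoid the paths to the other terminals.

**Lemma 11.** *Let $(U,R)$ be a $d$-funnel in $D$ with $d>|R|$, and let $r\in R$. There are a $(d-1)$-funnel $(U^*,R^*)$, a linkage $\mathcal L$ and a set $Y\subseteq U+r$ containing $r$ such that:*

1. *$|R^*|=|R|-1$, and $(U^*,R^*)$ refines $(U,R-r)$ via $\mathcal L$;*
2. *$Y$ is disjoint from $U^*$ and from the paths of $\mathcal L$, and every vertex of $Y$ reaches $r$ in $D[Y]$;*
3. *$D[U^*]$ is strongly connected and has a cycle $C$ each of whose vertices has an out-neighbour in $Y$.*

*Proof.* We use induction on $|U|$, for all digraphs simultaneously.

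*Case 1: $(U,R)$ is not tight.* By Lemma 7, it is refined via some linkage $\mathcal M$ by a tight $d$-funnel $(W,X)$ with $|X|=|R|$. We have $W\ne U$, since otherwise $X=R$. Let $M\in\mathcal M$ be the path ending at $r$, and let $r'$ be its first vertex.

Apply induction to $(W,X)$ and $r'$. Extend the resulting linkage along the paths of $\mathcal M$ other than $M$, and add $V(M)$ to the resulting set $Y$. The paths of $\mathcal M$ are disjoint and avoid $W$, so (1)–(3) hold.

*Case 2: $(U,R)$ is tight.* Let $N\neq\emptyset$ be the set of in-neighbours of $r$ in $U$. If $D[N]$ has a cycle, take $(U^*,R^*)=(U,R-r)$, the linkage of one-vertex paths, and $Y=\{r\}$.

Otherwise some $v\in N$ has no in-neighbour in $N$. Form $D'$ from $D-v$ by adding the arc $ur$ for every in-neighbour $u\in U$ of $v$. None of these arcs was present in $D$, so each vertex of $U-v$ has at least $d$ out-neighbours in $(U-v)\cup R$ in $D'$. Also $U-v\neq\emptyset$, because $d>|R|$. By tightness, each vertex of $U-v$ has a fan to $R$ in $D[U\cup R]$ avoiding $v$. Hence $(U-v,R)$ is a $d$-funnel in $D'$.

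Apply induction in $D'$ to obtain $U^*,R^*,\mathcal L,C$ and a set $Y'$. All new arcs end at $r$, and both $U^*\cup R^*$ and $\mathcal L$ avoid $r$. So the funnel, the linkage and the cycle also exist in $D$, and $D[U^*]=D'[U^*]$. Put $Y=Y'+v$. Every new arc $ur$ corresponds to the path $uvr$ in $D$, so (2) and (3) hold in $D$. ∎

For the rest of this section, fix $t\ge3$ and put
$$b=t^2-t+1.$$
In the absence of a $t$-book, the counting lemma gives two disjoint sets with small out-neighbourhoods.

**Lemma 12.** *Let $G$ have digirth at least 3, minimum out-degree at least $b$, and no $t$-book. Then there are disjoint nonempty sets $W_1,W_2$, each inducing a strongly connected subdigraph, with $|N_G^+(W_1)|\le t-1$ and $|N_G^+(W_2)|\le b$.*

*Proof.* For each vertex $y$ choose an out-neighbour $x_y$. There is no arc $x_yy$ and no $t$-book. By Menger's theorem, some set $S_y\subseteq V(G)\setminus\{x_y,y\}$ of at most $t-1$ vertices meets all paths from $x_y$ to $y$.

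In $G-S_y$, let $T_y$ be the set of vertices that reach $y$, and let $O_y$ be the set of vertices reachable from $x_y$. These two sets are nonempty and disjoint. Both $N_G^-(T_y)$ and $N_G^+(O_y)$ are contained in $S_y$.

Take a minimal cover of $V(G)$ by sets $T_y$. Let $P$ consist of one private vertex from each member, and let $K$ be the union of the in-neighbourhoods of the members. Then $|K|\le(t-1)|P|$. By Lemma 8 with $p=t$, some $v\in P$ satisfies
$$|B(v)|\le t(t-1)=b-1.$$

Let $W$ be the set of vertices reachable from $v$ in $G-(K-v)$. Then $N_G^+(W)\subseteq B(v)$. Since $v$ has at least $b$ out-neighbours, $W-v$ is nonempty. Let $W_2$ be the vertex set of a terminal strong component of $G[W-v]$. Then $W_2\cap K=\emptyset$ and $N_G^+(W_2)\subseteq B(v)+v$.

Some member $T_y$ of the cover meets $W_2$. Since $G[W_2]$ is strongly connected and avoids $N_G^-(T_y)$, we have $W_2\subseteq T_y$. Let $W_1$ be the vertex set of a terminal strong component of $G[O_y]$. It is disjoint from $W_2$, and $N_G^+(W_1)\subseteq S_y$. ∎

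**Lemma 13.** *Let $G$ be a strongly connected digraph satisfying the hypotheses of Lemma 12, and let $C$ be a cycle of $G$. There are a nonempty set $W$ and a path $Q$ in $G-W$ such that:*

- *$G[W]$ is strongly connected and $|N_G^+(W)|\le b$;*
- *$Q$ starts in $N_G^+(W)$, ends on $C$, and has at least $|V(C)|/(2t-2)$ vertices.*

*Proof.* Take $W_1,W_2$ from Lemma 12. If $C$ avoids one of them, call that set $W$. Take a shortest path from $W$ to $C$, delete its first vertex, and continue around $C$ until all vertices of $C$ have been visited. This gives $Q$.

Now suppose $C$ meets both sets. The maximal subpaths of $C$ outside $W_1$ start at distinct vertices of $N_G^+(W_1)$, so there are at most $t-1$ of them. There are equally many maximal subpaths inside $W_1$. One of these at most $2t-2$ subpaths, say $Q_0$, has at least $|V(C)|/(2t-2)$ vertices.

If $Q_0$ lies outside $W_1$, take $W=W_1$ and $Q=Q_0$. Otherwise $Q_0$ avoids $W_2$. In that case take $W=W_2$, and let $Q$ be the maximal subpath of $C$ outside $W_2$ that contains $Q_0$. ∎

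We now attach $Q$ to one terminal. This may cost some of the other terminals, so we keep spare ones in each of the other sets $R_j$.

**Lemma 14.** *Let $D$ have digirth $g\ge3$ and no $t$-book. Suppose a $d$-system satisfies $|R_i|=1$, $|R_j|=b+2$ for all $j\neq i$, and $d\ge|R|+b$. Then there is a $(d-b-1)$-system in which $\lambda_i$ has increased by $g/(2t-2)$, no other length has decreased, and none of $|R_1|,\dots,|R_t|$ has increased.*

*Proof.* Write $R_i=\{r\}$, and take $U^*,R^*,\mathcal L,Y,C$ from Lemma 11. The digraph $G=D[U^*]$ is strongly connected, and
$$\delta^+(G)\ge(d-1)-(|R|-1)\ge b.$$
Take $W$ and $Q$ from Lemma 13, and let $q\in N_G^+(W)$ be the first vertex of $Q$.

Put $Z=R^*+q$ and $H=D[W\cup Z]$. Since $|N_G^+(W)|\le b$, every vertex of $W$ has out-degree at least $d-1-b$ in $H$. Since $D[W]$ is strongly connected, every vertex of $W$ reaches $q$ in $D[W+q]$. Lemma 6, applied to $W$ and $Z$, therefore gives:

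- a $(d-b-1)$-funnel $(U',R')$ with $U'\subseteq W$ and $R'=N_H^+(U')$;
- a linkage $\mathcal M$ from $R'$ to $Z$ in $H-U'$, one of whose paths ends at $q$.

We claim that $|R'|\ge|R^*|-b$. Take a fan from a vertex of $U'$ to $R^*$ in $D[U^*\cup R^*]$. At most $b$ of its paths meet $N_G^+(W)$. The others lie in $W\cup R^*$, and they first leave $U'$ at distinct vertices of $R'$. This proves the claim. It follows that all but at most $b+1$ vertices of $R^*$ are ends of paths of $\mathcal M$.

Extend each path of $\mathcal M$ that ends in $R^*$ along $\mathcal L$. Extend the path that ends at $q$ along $Q$, then by an arc from the last vertex of $Q$ into $Y$, and then inside $Y$ to $r$.

The results are disjoint paths. Indeed, $\mathcal M$ lies in $W$ apart from its last vertices, $Q$ lies in $U^*\setminus W$, and the sets $U^*$, $Y$ and $V(\mathcal L)$ are pairwise disjoint. The paths lie in $(U\cup R)\setminus U'$ and meet $R$ only in their last vertices. Hence $(U',R')$ refines $(U,R)$ via these paths.

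One of the paths ends at $r$, and its length is at least $|V(Q)|\ge g/(2t-2)$. At most $b+1$ vertices of $R$ are not ends of paths, so some path ends in each $R_j$ with $j\neq i$. Now apply (S2). ∎

*Proof of Theorem 2.* Let $D$ satisfy the hypotheses, and suppose it has no $t$-book. Lemma 10 gives a system of degree $4mt^4-16t^2$ with $|R_j|=1$ for all $j$. We treat $i=1,\dots,t$ in turn, keeping $|R_j|\le b+2$ for all $j$ throughout.

To treat $i$, first use (S4) to reduce $R_i$ to one terminal. This lowers the degree by at most $b+1$. Then repeat the following $m(2t-2)$ times: use (S3) to bring each $R_j$ with $j\ne i$ up to $b+2$ terminals, and apply Lemma 14. Afterwards $\lambda_i\ge mg$, and no length has decreased.

Every step is permitted as long as the degree is at least $t(b+2)+b=t^3+2t+1$. The total loss of degree is at most
$$t(b+1)\bigl(1+m(2t-2)\bigr)\le m\,t(2t-1)(t^2-t+2).$$
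For $t\ge3$ we have
$$16t^2+(t^3+2t+1)+m\,t(2t-1)(t^2-t+2)\le m(2t^4-2t^3+21t^2+1)\le4mt^4 .$$
So the degree stays large enough throughout. At the end every $\lambda_i\ge mg$, and (S1) gives a subdivision of $\Theta_t(mg)$. ∎

This also completes the proof of Theorem 1.

## 6. Large out-degree does not force a 3-book

The following recursive construction is in the spirit of those of Thomassen [9] and Mader [5].

*Proof of Proposition 3.* Let $D_0$ be a single vertex, which is its root. To build $D_{j+1}$, take new vertices $c_1,\dots,c_g$, called its *hubs*, with indices modulo $g$. For each $i$, take $d$ new disjoint copies of $D_j$. Add an arc from $c_i$ to the root of each of these copies, and an arc from every vertex of these copies to $c_{i+1}$. The root of $D_{j+1}$ is $c_1$.

In $D_d$, every hub of every level has out-degree at least $d$. Every other vertex gains one out-neighbour at each of the $d$ levels. Hence $\delta^+(D_d)\ge d$.

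Call the copies of $D_0,\dots,D_d$ arising in the construction *blocks*. At most one arc of $D_d$ enters any given block. A cycle that lies in a block $H$, but in no smaller block, passes through all $g$ hubs of $H$. In particular, the digirth is at least $g$.

Let $yx$ be an arc, and let $H$ be the smallest block containing both of its ends. Exactly one of $x,y$ is a hub of $H$, so $H$ has a hub $c\notin\{x,y\}$. A path from $x$ to $y$ inside $H$ forms, together with $yx$, a cycle lying in no smaller block. It therefore contains $c$. A path from $x$ to $y$ that leaves $H$ contains the tail of the unique arc entering $H$. So there are at most two internally disjoint paths from $x$ to $y$. ∎

## 7. Remarks

For any fixed out-degree $d$, the digirth in Theorem 1 must grow linearly with $k$. To see this, replace each vertex of a cycle of length $g$ by an independent set of size $d$, and each arc by all arcs between the corresponding sets. The result has out-degree $d$, digirth $g$ and only $dg$ vertices, whereas $\Theta_t(k)$ has $t(k-1)+2$ vertices.

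We do not claim that the bound $4t^4$ is optimal, or that $k+1$ is the exact digirth threshold at that out-degree. It also remains open whether the lower bound $n-1$ in Theorem 4 is exact when $n$ is large in terms of $t$.
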